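\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\End}{End}
\newcommand{\dd}{\mathrm{d}}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the OC Yamabe equation]{A short proof of the Yamabe
equation on octonionic contact manifolds and an application to convex
cocompact subgroups of ${\rm F}_{4(-20)}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shi and Wang proved that the scalar curvature of an octonionic contact (OC)
manifold obeys a Yamabe equation under conformal changes of the metric. We give
a short proof which uses neither the flat model nor any formula for the new
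connection. Only one trace of the difference of the two connections matters, and
this trace is read off from the volume element. As an application, we determine
at every point the sign of the scalar curvature of the Nayatani type metric of a
convex cocompact subgroup of ${\rm F}_{4(-20)}$.
\end{abstract}
\keywords{octonionic contact manifolds; Biquard connection; scalar curvature;
OC Yamabe operator; convex cocompact subgroups}
\maketitle

\section{Introduction}

Octonionic contact structures, which describe the boundary geometry of the
octonionic hyperbolic plane, go back to Biquard \cite{Biq}. An \emph{octonionic
contact (OC) manifold} $(M,g,\mathbb I)$ consists of a manifold $M$ of dimension
$15$, a subbundle $H\subset TM$ of rank $8$ with a metric $g$, and a subbundle
$\mathbb I\subset\End(H)$ of rank $7$, subject to the following local conditions.
The bundle $H$ is the common kernel of $1$-forms $\theta_1,\dots,\theta_7$. The
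bundle $\mathbb I$ is spanned by $g$-orthogonal almost complex structures
$I_1,\dots,I_7$, modelled on the left multiplications by the imaginary octonion
units. They satisfy
\begin{equation}\label{oc}
I_\alpha I_\beta+I_\beta I_\alpha=-2\delta_{\alpha\beta},\qquad
\dd\theta_\alpha(X,Y)=g(I_\alpha X,Y),\quad X,Y\in H.
\end{equation}
For a smooth function $h$, the triple $(M,e^{2h}g,\mathbb I)$ is again an OC
manifold, with $1$-forms $e^{2h}\theta_\alpha$.

Let $s_g$ be the scalar curvature of the Biquard connection, $\Delta_g$ the
SubLaplacian, and $Q=8+2\cdot7=22$ the homogeneous dimension. The \emph{OC Yamabe
operator} is
\[
L_g:=b\Delta_g+s_g,\qquad b=\frac{4(Q-1)}{Q-2}=\frac{21}{5}.
\]
Our purpose is to give a simple proof of the following theorem of Shi and Wang
\cite[Theorem 1.1, Corollary 1.1]{SW}, on which the other results of their paper
are built.

\begin{thm}\label{main}
Let $(M,g,\mathbb I)$ be an OC manifold, $\phi$ a positive smooth function on $M$,
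and $\tilde g=\phi^{\frac4{Q-2}}g$. Then
\begin{equation}\label{yam}
L_g\phi=s_{\tilde g}\,\phi^{\frac{Q+2}{Q-2}}.
\end{equation}
\end{thm}

\begin{cor}\label{cov}
With the same notation, $L_{\tilde g}f=\phi^{-\frac{Q+2}{Q-2}}L_g(\phi f)$ for
every $f\in C^\infty(M)$.
\end{cor}

See \cite{Lee} for the CR case, \cite{Biq} for the quaternionic contact (qc) case,
and \cite{MQ} for a recent application of \eqref{yam}. The proof in \cite{SW}
reduces the problem to the octonionic Heisenberg group by a rigidity theorem of
Yamaguchi \cite{Yam}. It finds the Reeb fields of $\tilde g$ and the horizontal
and vertical parts of the new connection, and then contracts the curvature term
by term. Afeltra \cite{Afe} has recently obtained a formula of the same kind for
a differently defined connection on manifolds modelled on groups of Heisenberg
type, again by first computing the change of the connection.

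None of these steps occurs in our proof, which is given in Sections 2 and 3. For
$\tilde g=e^{2h}g$, write the new connection on $H$ as
$\widetilde\nabla=\nabla+\dd h\otimes{\rm id}+U$. We leave $U$ unknown and use
three observations.
\begin{enumerate}
\item The difference of the curvatures is the mean of $\dd^\nabla U$ and
$\dd^{\widetilde\nabla}U$. So no term quadratic in $U$ has to be evaluated.
\item The scalar contraction of each of these $2$-forms is the divergence of a
trace of $U$. The torsion does not contribute, because $U$ is orthogonal to
$\mathbb I$.
\item That trace is $(Q-1)\dd h$, because the volume element is multiplied by
$e^{Qh}$.
\end{enumerate}
This also explains why $b$ is the Riemannian constant with the dimension replaced
by $Q$. The only result quoted in the proof is Biquard's construction of
$\nabla$, which is needed to define $s_g$. The tools themselves are classical.
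Item (1) is a standard identity for two connections on a vector bundle. Item (2)
adapts Palatini's identity for the variation of the Riemannian scalar curvature
(cf.\ \cite[Theorem 1.174]{Bes}), using the well-known splitting
$\mathfrak{so}(8)=\mathfrak{spin}(7)\oplus\mathbb R^7$. The vanishing of the
torsion term was found in \cite[Section 3.3]{SW} by explicit calculation.

Section 4 is an application and is not used in the proof of Theorem \ref{main}.
Let $\Gamma$ be a convex cocompact subgroup of ${\rm F}_{4(-20)}$ with limit set
$\Lambda(\Gamma)$, domain of discontinuity $\Omega(\Gamma)$ and critical exponent
$\delta(\Gamma)$. Shi and Wang constructed an OC metric $g_\Gamma$ on
$\Omega(\Gamma)/\Gamma$; see \cite{Nay1} for the locally conformally flat case,
\cite{Nay2,Wang} for the CR case and \cite{SWqc} for the qc case. A \emph{chain}
is the boundary $7$-sphere of an octonionic line in the hyperbolic plane.

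\begin{thm}\label{klein}
Let $\Gamma$ be non-elementary and convex cocompact, with
$\Omega(\Gamma)\ne\emptyset$.

{\rm(1)} At a point $\xi\in\Omega(\Gamma)$, the scalar curvature of $g_\Gamma$ is
zero if $\Lambda(\Gamma)\cup\{\xi\}$ lies in a chain. Otherwise it has the same
sign {\rm(}positive, negative or zero{\rm)} as $10-\delta(\Gamma)$.

{\rm(2)} The conformal class of $g_\Gamma$ on $\Omega(\Gamma)/\Gamma$ contains a
metric whose scalar curvature is everywhere positive, negative or zero exactly
when $\delta(\Gamma)<10$, $\delta(\Gamma)>10$ or $\delta(\Gamma)=10$,
respectively.
\end{thm}

This is \cite[Theorem 1.3]{SW}, whose proof is omitted there, with one
correction: the exception for chains has to be added (Remark \ref{schottky}).
Our argument for it follows Nayatani, who found the same exception in the CR case
\cite{Nay2} (see also \cite[Section 4]{CT}).

\section{Preliminaries on the bundle $\mathbb I$, the Biquard connection and the
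SubLaplacian}

Throughout, $X,Y$ are sections of $H$, $Z$ is an arbitrary vector field, and
$X_1,\dots,X_8$ is a local $g$-orthonormal frame of $H$. Greek indices run from
$1$ to $7$. All traces are taken over $H$.

\subsection{The bundle $\mathbb I$}
We need a single algebraic fact.

\begin{prop}\label{alg}
If $B\in\End(H)$ satisfies $[B,\mathbb I]\subset\mathbb I$, then
$\tr(BI_\alpha)=0$ for all $\alpha$.
\end{prop}

\begin{proof}
Every product $I_\gamma I_\alpha I_\beta$ is traceless, since conjugation by
$I_\lambda$ with $\lambda\notin\{\alpha,\beta,\gamma\}$ changes its sign. Choose
$\beta\neq\alpha$. Then $2I_\alpha=[I_\beta,I_\alpha I_\beta]$ by \eqref{oc}, and
so
\[
2\tr(BI_\alpha)=\tr\big(B[I_\beta,I_\alpha I_\beta]\big)
=\tr\big([B,I_\beta]I_\alpha I_\beta\big)=0,
\]
because $[B,I_\beta]$ is a linear combination of the $I_\gamma$.
\end{proof}

\subsection{The Biquard connection}
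Biquard \cite[Theorem B, Proposition II.1.7]{Biq} attaches to $(M,g,\mathbb I)$ a
canonical complement $V$ of $H$ in $TM$ and a canonical connection $\nabla$, with
torsion $T$. We use only the following of their properties.
\begin{itemize}
\item[(B1)] $\nabla$ preserves $H$, $V$ and $g$.
\item[(B2)] $T(X,Y)=-[X,Y]_V$ for $X,Y\in H$.
\item[(B3)] $\nabla$ preserves the ${\rm Spin}(7)$-structure of $H$, so every
$\nabla_Z$ preserves $\mathbb I$.
\item[(B4)] The frame $R_1,\dots,R_7$ of $V$ dual to $\theta_1,\dots,\theta_7$
(the Reeb fields) satisfies $\dd\theta_\alpha(R_\alpha,X)=0$ for each $\alpha$ and
all $X\in H$.
\end{itemize}
Since $-\theta_\alpha([X,Y])=\dd\theta_\alpha(X,Y)$, property (B2) gives
\begin{equation}\label{tor}
\nabla_XY-\nabla_YX=[X,Y]_H,\qquad T(X,Y)=\sum_\alpha g(I_\alpha X,Y)R_\alpha .
\end{equation}
For an $\End(H)$-valued $2$-form $F$, put
\[
S_g(F):=\sum_{a,c}g\big(F(X_a,X_c)X_c,X_a\big).
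\]
The \emph{scalar curvature} is $s_g:=S_g(\mathcal R)$, where
$\mathcal R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ is the curvature of $\nabla$
on $H$.

\subsection{The divergence and the SubLaplacian}
The volume element is
\[
\dd V_g:=\big|\theta_1\wedge\dots\wedge\theta_7\wedge(\dd\theta_1)^4\big|.
\]
By \eqref{oc}, $\dd\theta_1|_H$ is the K\"ahler form of $I_1$. Hence $\dd V_g$
takes the constant value $4!$ on the frame $\{X_a,R_\alpha\}$. The divergence is
defined by the Lie derivative, $\mathscr L_Y\dd V_g=(\dv_gY)\,\dd V_g$, and the
horizontal gradient by $g(\grad_gu,Y)=Yu$. The \emph{SubLaplacian} is
$\Delta_g:=-\dv_g\grad_g$. Equivalently,
$\int v\Delta_gu\,\dd V_g=\int g(\grad_gu,\grad_gv)\,\dd V_g$ for
$u,v\in C_0^\infty(M)$.

\begin{prop}\label{div}
For every section $Y$ of $H$, we have $\dv_gY=\tr(X\mapsto\nabla_XY)$.
\end{prop}

\begin{proof}
As $\dd V_g$ is constant on the frame $\{X_a,R_\alpha\}$,
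\[
\dv_gY=\sum_ag\big([X_a,Y]_H,X_a\big)+\sum_\alpha\theta_\alpha([R_\alpha,Y]).
\]
Here $\theta_\alpha([R_\alpha,Y])=-\dd\theta_\alpha(R_\alpha,Y)=0$ by (B4). In the
first sum, $[X_a,Y]_H=\nabla_{X_a}Y-\nabla_YX_a$ by \eqref{tor}, and
$g(\nabla_YX_a,X_a)=0$ by (B1).
\end{proof}

\section{The scalar curvature and the OC Yamabe operator under conformal changes}

\subsection{A symmetric form of the transformation formula}
Theorem \ref{main} will follow from an identity in which the two metrics play the
same role.

\begin{prop}\label{sym}
If $\tilde g=e^{2h}g$, then
\begin{equation}\label{symeq}
e^{2h}s_{\tilde g}-s_g=(Q-1)\big(\Delta_gh+e^{2h}\Delta_{\tilde g}h\big).
\end{equation}
\end{prop}

We first prove an identity of Palatini type. The exterior covariant derivative of
an $\End(H)$-valued $1$-form $Z\mapsto U_Z$ on $M$ is
\begin{equation}\label{ext}
\begin{aligned}
\dd^\nabla U(X,Y)&:=\nabla_X(U_Y)-\nabla_Y(U_X)-U_{[X,Y]}\\
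&\phantom{:}=(\nabla_XU)_Y-(\nabla_YU)_X+U_{T(X,Y)}.
\end{aligned}
\end{equation}

\begin{prop}\label{pal}
Let $U$ be an $\End(H)$-valued $1$-form and $u$ a smooth function such that
\begin{itemize}
\item[(a)] $U_Z$ is skew-symmetric for all $Z\in TM$;
\item[(b)] $[U_Z,\mathbb I]\subset\mathbb I$ for all $Z\in TM$;
\item[(c)] $\tr(X\mapsto U_XY)=Yu$ for all $Y\in H$.
\end{itemize}
Then $S_g(\dd^\nabla U)=2\Delta_gu$.
\end{prop}

\begin{proof}
By (a) and (c), $\sum_cU_{X_c}X_c=-\grad_gu$. We apply $S_g$ to the three terms
in the second line of \eqref{ext}. By (B1), $\nabla$ commutes with contractions
over $H$, so the first term gives
\[
\sum_{a,c}g\big((\nabla_{X_a}U)_{X_c}X_c,X_a\big)
=-\sum_ag\big(\nabla_{X_a}\grad_gu,X_a\big)=\Delta_gu
\]
by Proposition \ref{div}. The second term gives the same value: use the
skew-symmetry of $(\nabla_{X_c}U)_{X_a}$ and exchange $a$ and $c$. By \eqref{tor},
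the third term gives
\[
\sum_{\alpha,a,c}g(I_\alpha X_a,X_c)\,g(U_{R_\alpha}X_c,X_a)
=\sum_\alpha\tr(U_{R_\alpha}I_\alpha),
\]
which vanishes by (b) and Proposition \ref{alg}.
\end{proof}

\subsection{Proof of Proposition \ref{sym}}
Let $\widetilde\nabla$ be the Biquard connection of $\tilde g$ and
$\widetilde{\mathcal R}$ its curvature. Both connections preserve $H$, so
\begin{equation}\label{U}
\widetilde\nabla_ZY=\nabla_ZY+(Zh)Y+U_ZY
\end{equation}
defines an $\End(H)$-valued $1$-form $U$ on $M$. The induced connections on
$\End(H)$ are related by
\begin{equation}\label{end}
\widetilde\nabla_ZB=\nabla_ZB+[U_Z,B].
\end{equation}

We check the hypotheses of Proposition \ref{pal}. Condition (a) holds since
\[
0=(\widetilde\nabla_Z\tilde g)(X,Y)=-e^{2h}\big(g(U_ZX,Y)+g(X,U_ZY)\big).
\]
Condition (b) follows from \eqref{end}, since both connections preserve
$\mathbb I$. For (c), replacing $\theta_\alpha$ by $e^{2h}\theta_\alpha$ gives
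$\dd V_{\tilde g}=e^{(14+8)h}\dd V_g=e^{Qh}\dd V_g$, whence
\begin{equation}\label{divs}
\dv_{\tilde g}Y-\dv_gY=Q\,Yh.
\end{equation}
By \eqref{U} and Proposition \ref{div} for both metrics, the left side equals
$Yh+\tr(X\mapsto U_XY)$. Thus (c) holds with $u=(Q-1)h$.

Conditions (a)--(c) are unchanged when $g$ is replaced by $\tilde g$. So
Proposition \ref{pal} applies to the same $U$ and $u$ for both metrics:
\begin{equation}\label{two}
S_g(\dd^\nabla U)=2(Q-1)\Delta_gh,\qquad
S_{\tilde g}(\dd^{\widetilde\nabla}U)=2(Q-1)\Delta_{\tilde g}h.
\end{equation}

The term $\dd h\otimes{\rm id}$ in \eqref{U} is closed and commutes with all
endomorphisms, so it does not affect the curvature. Hence
\[
\widetilde{\mathcal R}(X,Y)-\mathcal R(X,Y)=\dd^\nabla U(X,Y)+[U_X,U_Y].
\]
On the other hand, \eqref{end} and the first line of \eqref{ext} give
\[
\dd^{\widetilde\nabla}U(X,Y)=\dd^\nabla U(X,Y)+2[U_X,U_Y].
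\]
Therefore
\[
\widetilde{\mathcal R}-\mathcal R
=\tfrac12\big(\dd^\nabla U+\dd^{\widetilde\nabla}U\big).
\]
The frame $\{e^{-h}X_a\}$ is $\tilde g$-orthonormal, so $S_g=e^{2h}S_{\tilde g}$.
Applying $S_g$ to the last identity and using \eqref{two}, we obtain
\eqref{symeq}.\qed

\subsection{The OC Yamabe equation}

\begin{proof}[Proof of Theorem \ref{main}]
Write $\phi=e^{(Q-2)h/2}$, so that $\tilde g=e^{2h}g$. By \eqref{divs} and
$\grad_{\tilde g}=e^{-2h}\grad_g$, we have
$e^{2h}\Delta_{\tilde g}h=\Delta_gh-(Q-2)|\grad_gh|_g^2$. So \eqref{symeq} and the
chain rule give
\[
\phi^{\frac4{Q-2}}s_{\tilde g}-s_g
=2(Q-1)\Big(\Delta_gh-\frac{Q-2}{2}|\grad_gh|_g^2\Big)
=\frac{4(Q-1)}{Q-2}\cdot\frac{\Delta_g\phi}{\phi}.
\]
Multiplying by $\phi$, we get \eqref{yam}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cov}]
If $f>0$, put $\hat g=f^{\frac4{Q-2}}\tilde g=(\phi f)^{\frac4{Q-2}}g$. By Theorem
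\ref{main}, both sides of the asserted formula equal
$s_{\hat g}f^{\frac{Q+2}{Q-2}}$. The general case follows by linearity, since
$f=(1+f+f^2)-(1+f^2)$ is a difference of positive functions.
\end{proof}

\begin{rem}
Proposition \ref{alg} fails in the CR and qc cases, where $B=I_\alpha$ itself
satisfies $[B,\mathbb I]\subset\mathbb I$. The torsion term cannot be discarded
there. In this respect the octonionic case is the easiest of the three.
\end{rem}

\section{The Nayatani type metric of a convex cocompact subgroup of
${\rm F}_{4(-20)}$}

\subsection{The octonionic Heisenberg group and chains}
Let $E^\alpha$ be the matrices of left multiplication by the imaginary units on
$\mathbb O=\mathbb R^8$, and put $E_t=\sum_\alpha t_\alpha E^\alpha$. The
octonionic Heisenberg group is $\mathscr H=\mathbb R^8\times\mathbb R^7$ with the
product
$(x,t)(x',t')=(x+x',\,t_\alpha+t'_\alpha+2\langle x,E^\alpha x'\rangle)$. Its
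standard OC metric $g_0$ has the left invariant orthonormal frame
\[
X_a=\partial_{x_a}-2\sum_\alpha(E^\alpha x)_a\,\partial_{t_\alpha}.
\]
This frame is parallel for the Biquard connection, so $s_{g_0}=0$ and
$\Delta_{g_0}=-\sum_aX_a^2$. We regard $\grad=\grad_{g_0}$ as
$\mathbb R^8$-valued by means of this frame.

For $N=\|(x,t)\|^4:=|x|^4+|t|^2$, differentiation gives
\begin{equation}\label{N}
\grad N=4(|x|^2-E_t)x,\quad |\grad N|^2=16|x|^2N,\quad
\sum_aX_a^2N=96|x|^2.
\end{equation}
Hence $\Delta_{g_0}$ annihilates $N^{-5}=\|\cdot\|^{2-Q}$ away from the origin
(cf.\ \cite{Kap}).

We use the following standard facts (cf.\ \cite{CDKR,Pla}). The boundary of the
octonionic hyperbolic plane is $\mathscr H\cup\{\infty\}$. The stabilizer of
$\infty$ in ${\rm F}_{4(-20)}$ is generated by left translations, dilations and
rotations, all of which permute the fibres of $\pi(x,t):=x$. The group also
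contains the inversion
\[
\sigma(x,t)=-N^{-1}\big((|x|^2+E_t)x,\ t\big),
\]
which exchanges $0$ and $\infty$. Each $\gamma\in{\rm F}_{4(-20)}$ is OC
conformal, say $\gamma^*g_0=|\gamma'|^2g_0$, and satisfies
\begin{equation}\label{dist}
\|\gamma(\zeta)^{-1}\gamma(\xi)\|^2
=|\gamma'(\zeta)|\,|\gamma'(\xi)|\,\|\zeta^{-1}\xi\|^2 .
\end{equation}

The chains are the images of $C_0=\pi^{-1}(0)\cup\{\infty\}$ under
${\rm F}_{4(-20)}$. The stabilizer of $C_0$ contains $\sigma$ and the central
translations, so it is transitive on $C_0$. Thus a chain through $\infty$ is the
image of $C_0$ under an element fixing $\infty$. The chains through $\infty$ are
therefore exactly the sets $\pi^{-1}(x)\cup\{\infty\}$, $x\in\mathbb R^8$. In
particular, two distinct points lie on exactly one chain.

\subsection{The metric $g_\Gamma$}
Let $\Gamma$ be as in Theorem \ref{klein}, so that $\Omega(\Gamma)/\Gamma$ is a
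compact OC manifold. Its critical exponent $\delta=\delta(\Gamma)>0$ is the
exponent of convergence of $\sum_{\gamma\in\Gamma}e^{-s\,d(z,\gamma z)}$, where
the hyperbolic metric is scaled to have curvature in $[-4,-1]$; this agrees with
the normalization of $\delta(\Gamma)$ in \cite{SW}. After a conjugation we may
assume $\infty\in\Omega(\Gamma)$. In these coordinates the Patterson--Sullivan
measure is a finite measure $\mu$ with support $\Lambda(\Gamma)\subset\mathscr H$
such that $\gamma^*\mu=|\gamma'|^\delta\mu$ for $\gamma\in\Gamma$
(cf.\ \cite{Cor}). Up to a constant factor, the metric $g_\Gamma$ of \cite{SW} is
\[
g_\mu:=\phi^{\frac4{Q-2}}g_0,\qquad
\phi(\xi):=\Big(\int\|\zeta^{-1}\xi\|^{-2\delta}\,\dd\mu(\zeta)\Big)^{1/\kappa},
\qquad\kappa=\frac{\delta}{10}.
\]
Let $\gamma\in{\rm F}_{4(-20)}$ satisfy $\gamma^{-1}(\infty)\in\Omega(\Gamma)$,
and put $\mu'=\gamma_*(|\gamma'|^\delta\mu)$. Then \eqref{dist} gives
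$\gamma^*g_{\mu'}=g_\mu$. So $g_\Gamma$ extends smoothly across $\infty$ and is
$\Gamma$-invariant. For the same reason, it suffices to prove Theorem
\ref{klein}\,(1) for $\xi\neq\infty$.

\begin{proof}[Proof of Theorem \ref{klein}]
(1) Put $v_\zeta(\xi)=-5\log N(\zeta^{-1}\xi)$, so that
$\phi^\kappa=\int e^{\kappa v_\zeta}\dd\mu(\zeta)$. Consider the probability
measure $\dd\nu_\xi=\phi(\xi)^{-\kappa}e^{\kappa v_\zeta(\xi)}\dd\mu(\zeta)$ and
the variance
\[
W(\xi):=\int|\grad v_\zeta|^2\,\dd\nu_\xi
-\Big|\int\grad v_\zeta\,\dd\nu_\xi\Big|^2\ \geq0 .
\]
Differentiating under the integral sign, we find
\[
\grad\log\phi=\int\grad v_\zeta\,\dd\nu_\xi,\qquad
\sum_aX_a^2\log\phi=\int\sum_aX_a^2v_\zeta\,\dd\nu_\xi+\kappa W.
\]
Since $\Delta_{g_0}e^{v_\zeta}=0$, we have
$\sum_aX_a^2v_\zeta=-|\grad v_\zeta|^2$. It follows that
$\Delta_{g_0}\phi=(1-\kappa)W\phi$, and Theorem \ref{main} yields
\[
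s_{g_\mu}=b\,(1-\kappa)\,\phi^{-\frac4{Q-2}}\,W .
\]
The variance $W(\xi)$ vanishes exactly when the continuous function
$\zeta\mapsto\grad v_\zeta(\xi)$ is constant on $\Lambda(\Gamma)$. By \eqref{N},
left invariance and $(x,t)^{-1}=(-x,-t)$,
\[
\grad v_\zeta(\xi)=-20\,\pi\big(\sigma(\xi^{-1}\zeta)\big).
\]
The map $\zeta\mapsto\sigma(\xi^{-1}\zeta)$ belongs to ${\rm F}_{4(-20)}$ and
sends $\xi$ to $\infty$. So $W(\xi)=0$ if and only if $\Lambda(\Gamma)$ lies in a
chain through $\xi$.

(2) Write $g=g_\Gamma$ and work on one component of $\Omega(\Gamma)/\Gamma$. At
most one chain contains $\Lambda(\Gamma)$. So by (1), $s_g$ has the sign of
$10-\delta$ on a dense open set and vanishes elsewhere. For
$\tilde g=\psi^{\frac4{Q-2}}g$, integration of \eqref{yam} gives
\[
\int s_g\psi\,\dd V_g=\int s_{\tilde g}\,\psi^{\frac{Q+2}{Q-2}}\,\dd V_g .
\]
Thus if $s_{\tilde g}$ has constant sign, this is the sign of $10-\delta$.

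It remains to find such a metric. If $\delta=10$, take $g$ itself. Otherwise put
$c=\int\dd V_g\big/\int s_g\,\dd V_g$. Since $H$ is bracket generating, $\Delta_g$
is subelliptic \cite{Hor} and its kernel consists of the constants. By the
Fredholm alternative there is a smooth $f$ with $\Delta_gf=1-cs_g$. Then
\[
L_g(1+\varepsilon f)=\varepsilon b+(1+\varepsilon f-\varepsilon bc)\,s_g .
\]
If $\varepsilon\ne0$ is small and has the sign of $10-\delta$, the right side has
that sign everywhere. By Theorem \ref{main}, so does the scalar curvature of
$(1+\varepsilon f)^{\frac4{Q-2}}g$.
\end{proof}

\begin{rem}\label{schottky}
The exceptional case occurs. Let $\gamma_1$ be a nontrivial dilation, and let
$\gamma_2$ be a conjugate of $\gamma_1$ in the stabilizer of $C_0$ that has no
fixed point in common with $\gamma_1$. For large $n$, the elements
$\gamma_1^n,\gamma_2^n$ generate a Schottky group $\Gamma_n$. It is convex
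cocompact, its limit set is a Cantor subset of $C_0$, and $\delta(\Gamma_n)\to0$
as $n\to\infty$. So $\delta(\Gamma_n)<10$ for large $n$, while the scalar
curvature of $g_{\Gamma_n}$ vanishes on $C_0\setminus\Lambda(\Gamma_n)$.
\end{rem}

\end{document}
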